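\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\calL}{\mathcal{L}}
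\newcommand{\calT}{\mathcal{T}}
\newcommand{\oU}{\overline{\mathcal{U}}}
\newcommand{\oLam}{\overline{\Lambda}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Liu--Lu--Mi formulas for\\ mutation matrices of Poisson CGL extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z. Liu, J.-H. Lu and Y. Mi computed the Goodearl--Yakimov mutation matrices of a symmetric Poisson CGL extension, both as matrix products and entry by entry. We give a short proof of their two main theorems in full generality. A comparison of leading terms replaces the theory of interval prime elements, and all entries of all the matrices are read off from one formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

\subsection{Introduction}

Poisson CGL extensions are polynomial Poisson algebras with a torus action that are built up one variable at a time. K. Goodearl and M. Yakimov \cite{GY} attached to each such algebra $R$ a log-canonical sequence $\by$ of prime elements. When $R$ is symmetric, its variables can be adjoined in many orders $\tau$, and under mild hypotheses the resulting sequences $\by_\tau$ are extended clusters of a single cluster structure on $R$. The mutation matrix $M_\tau$ that goes with $\by_\tau$ is specified in \cite[Theorem 11.1]{GY} implicitly, by a linear system.

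J.-H. Lu and M. Matviichuk \cite{LM} solved this system for $\tau=\mathrm{id}$ in their work on the classification of symmetric Poisson CGL extensions. Z. Liu, J.-H. Lu and Y. Mi \cite{LLM} then solved it for all $\tau$. Their two main theorems are Theorems \ref{thm:A} and \ref{thm:B} below. The first treats an arbitrary Poisson CGL extension, and the second computes $M_\tau$.

The proof of Theorem \ref{thm:B} in \cite{LLM} rests on the theory of interval prime elements and their almost cluster mutation relations \cite[Theorem 8.1, Corollary 8.6, Proposition 8.8, Corollary 8.11]{GY}, and on the description of Poisson cohomology in \cite[\S4.3]{LM}. It ends with two lemmas on permutations and an examination of cases. We prove both theorems without using any of these results. The simplification comes from three observations.

1) In the recursion that defines $\by$, the leading term of each correction term is forced by the condition $\delta_k(x_i)\in\bk[x_{i+1},\ldots,x_{k-1}]$ in the definition of symmetry (\S\ref{ss:leading}). No interval prime elements are needed to find it.

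2) Each level set can be recovered from the weight and the Poisson brackets of one prime element of $R$. It is therefore independent of the order of the variables (\S\ref{ss:reorder}).

3) Every entry of $M_\tau$ is an integer depending only on two level sets, multiplied by half an alternating sum of four signs (\S\ref{ss:entries}).

We take from \cite{GY} only the construction of $\by$ and of the re-orderings of $R$, which are needed to state the theorems. For part 3) of Theorem \ref{thm:A} we also quote the standard theorem on upper bounds of cluster algebras. All of these are used in \cite{LLM} as well.

Several other ingredients are known, although we prove them here. Lemma \ref{le:nu} is the linear algebra of \cite[\S3.3]{LLM}, and the change of variables at the end of \S\ref{ss:reorder} follows \cite[\S4.7]{LLM}. The identity \eqref{eq:key}, and the comparison of powers of $y_j$ that follows it, are a condensed form of an argument of Mi \cite[\S2.2]{Mi}. The argument in \S\ref{ss:upper} is a direct version of the one behind the Starfish Lemma \cite[\S6.4]{FWZ}. The facts in Proposition \ref{pr:Q} and Lemma \ref{le:Cartan} are known from \cite[\S8]{GY} and \cite{LM}, and the statement of Lemma \ref{le:levels} is \cite[Corollary 8.6(b)]{GY}. Finally, for matrices attached to double words, half-sums of signs resembling \eqref{eq:signs} appear in \cite{FG, Wi}.

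\subsection{Statements of main results}\label{ss:main}

Let $\bk$ be a field of characteristic $0$ and $\TT$ a split $\bk$-torus with Lie algebra $\ft$. Characters of $\TT$ are viewed as elements of $\ft^*$. When $\TT$ acts on an algebra, $\partial_h$ denotes the derivation induced by $h\in\ft$. Further notation is collected in \S\ref{ss:notation} and \S\ref{s:cluster}.

\begin{definition}[{\cite[\S5.1, \S6.1]{GY}}]
Let $R=\bk[x_1,\ldots,x_n]$ be a Poisson algebra on which $\TT$ acts by Poisson automorphisms, with $x_i$ of weight $\chi_i$. Put $R_k=\bk[x_1,\ldots,x_k]$. One calls $R$ a \emph{$\TT$-Poisson CGL extension} if for each $k$ there are $h_k\in\ft$ and a locally nilpotent derivation $\delta_k$ of $R_{k-1}$ such that $\lambda_k:=\chi_k(h_k)\neq0$ and
\begin{equation}\label{eq:Ore}
\{x_k,\phi\}=\partial_{h_k}(\phi)\,x_k+\delta_k(\phi),\qquad \phi\in R_{k-1}.
\end{equation}
It is \emph{symmetric} if there are also $h_1^*,\ldots,h_n^*\in\ft$ such that $\chi_i(h_i^*)\neq0$ for all $i$, and
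\begin{equation}\label{eq:sym}
\chi_k(h_i^*)=-\chi_i(h_k),\qquad \delta_k(x_i)\in\bk[x_{i+1},\ldots,x_{k-1}]
\end{equation}
for all $i<k$. \hfill$\diamond$
\end{definition}

We regard the row $\chi=(\chi_1,\ldots,\chi_n)$ as a linear map $\bk^n\to\ft^*$. Define a skew-symmetric matrix $\Omega$ and an invertible upper triangular matrix $\bnu$ by
\[
\Omega_{i,k}=-\chi_i(h_k),\qquad \nu_{i,k}=\chi_i(h_k)+\chi_k(h_i)\qquad(i<k),\qquad\qquad \nu_{k,k}=\lambda_k.
\]
A \emph{homogeneous Poisson prime element} of $R_k$ is a prime element $y$ that is a weight vector and satisfies $\{y,R_k\}\subset yR_k$.

\begin{theorem}[{\cite[Theorem 5.5, Proposition 5.8, Corollary 5.11]{GY}}]\label{thm:GY}
A $\TT$-Poisson CGL extension $R$ determines a set $\ex\subset[1,n]$ and an injective map $s:\ex\to[1,n]$ with $s(j)>j$, for which the following holds. Put $s(j)=+\infty$ for $j\notin\ex$, put $y_k=x_k$ for $k\notin s(\ex)$, and define recursively
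\begin{equation}\label{eq:rec}
y_k=y_jx_k-c_k,\qquad c_k=\delta_k(y_j)/\lambda_k\in R_{k-1},\qquad j\in\ex,\ k=s(j).
\end{equation}

1) The homogeneous Poisson prime elements of $R_k$ are the non-zero scalar multiples of the $y_j$ with $j\le k<s(j)$.

2) The sequence $\by=(y_1,\ldots,y_n)$ is log-canonical with Poisson matrix $\bq=F\Omega F^t$, where
\[
E=(e_1-e_{s(1)},\ \ldots,\ e_n-e_{s(n)}),\qquad F=E^{-1}.
\]
\end{theorem}

The maximal chains $j<s(j)<s^2(j)<\cdots$ in $[1,n]$ are the \emph{level sets} of $R$, and $L(k)$ denotes the one containing $k$. Thus $F^te_k$ is the indicator vector of $L(k)\cap[1,k]$, and the weights of $\by$ form the row $\chi_\by=\chi F^t$. Define two $n\times\ex$ matrices by
\[
\Lambda=(\lambda_{s(j)}e_j)_{j\in\ex},\qquad M=E^t\bnu^{-1}E\Lambda .
\]

\begin{maintheorem}[{\cite[\S1.2]{LLM}}]\label{thm:A}
Let $R$ be a $\TT$-Poisson CGL extension.

1) The matrix $M$ is integral, and it is the only solution over $\bk$ of the GSV equations
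\begin{equation}\label{eq:GSV}
\bq M=-\Lambda,\qquad \chi_\by M=0.
\end{equation}
For $j\in\ex$, exactly one term $b_{s(j)}$ of the Laurent expansion of $c_{s(j)}$ in $\by$ is free of $y_j$, and $b_{s(j)}/y_{s(j)}=\iota_{s(j)}\by^{M_j}$ with $\iota_{s(j)}\in\bk^\times$.

2) If $\lambda_{s(j)}/\lambda_{s(k)}\in\QQ$ for all $j,k\in\ex$, then there is a diagonal matrix of signs $\varepsilon$ for which $M\varepsilon$ is skew-symmetrizable and $(\by,M\varepsilon)$ is a $\TT$-Poisson seed.

3) If $\varepsilon$ is a diagonal matrix of signs with $M\varepsilon$ skew-symmetrizable, and if $\iota_{s(j)}=1$ for all $j\in\ex$, then $R=\oU(\by,M\varepsilon)$.
\end{maintheorem}

Suppose now that $R$ is symmetric. Let $\oLam$ be the $n\times n$ diagonal matrix whose $j$th diagonal entry is $\lambda_{s(j)}$ for $j\in\ex$ and $\lambda_j$ for $j\notin\ex$, and put $Q=\bnu^{-1}\oLam$.

Let $\Xi_n$ be the set of $\tau\in S_n$ such that each term of the sequence $\tau(1),\ldots,\tau(n)$ is either larger than all earlier terms or smaller than all earlier terms. For $\tau\in\Xi_n$, the generators $x_{\tau(1)},\ldots,x_{\tau(n)}$ again present $R$ as a $\TT$-Poisson CGL extension, provided that $h^*_{\tau(k)}$ is used in place of $h_{\tau(k)}$ when $\tau(k)<\tau(1)$ \cite[Proposition 6.4]{GY}. Call this presentation $R_\tau$, and let $\by'$ be its sequence of prime elements. Its level sets are the sets $\tau^{-1}(L)$, where $L$ runs over those of $R$ (Lemma \ref{le:levels}).

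Let $\rho\in S_n$ send the $m$th smallest element of each level set $L$ to the $m$th element of $L$ to appear in $\tau(1),\ldots,\tau(n)$. In the notation of \cite{GY, LLM}, $\rho=\tau_\bullet^{-1}$. The sequence $\by_\tau$ is defined by $y_{\tau,k}=y'_{\tau^{-1}\rho(k)}$. If $\bq_\tau$ is its Poisson matrix, the Goodearl--Yakimov matrix $M_\tau$ is defined by
\begin{equation}\label{eq:GSV-tau}
\bq_\tau M_\tau=-\Lambda,\qquad \chi_{\by_\tau}M_\tau=0.
\end{equation}
To describe its entries, set $\rho(+\infty)=+\infty$ and
\[
\langle i,l\rangle=\sgn(\rho(l)-\rho(i)),\qquad \epsilon(j)=\langle j,s(j)\rangle,
\]
where $\langle i,i\rangle=0$ for all $i$, including $i=+\infty$. Write $j^{(1)}<j^{(2)}$ for $\rho(j)$ and $\rho(s(j))$ in increasing order.

Finally, the \emph{log-canonical part} of the bracket is $\pi_0=\sum_{i<k}\Omega_{i,k}\,\eta_i\wedge\eta_k$, where $\eta_i=x_i\,\partial/\partial x_i$. Its Poisson cohomology is that of the polynomial polyvector fields under the Schouten differential $[\pi_0,\cdot\,]$. It is graded by $(\bk^\times)^n$-weights, with $\bx^\theta\eta_{i_1}\wedge\cdots\wedge\eta_{i_m}$ of weight $\theta\in\ZZ^n$. Suppose that a weight $\theta$ of the $\TT$-invariant second cohomology has $\theta_j=\theta_k=-1$. The numbers $-\theta_i$ with $j<i<k$ are then called \emph{Cartan integers} of $\pi_0$ \cite{LM}.

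\begin{maintheorem}[{\cite[\S1.2, \S4.7]{LLM}}]\label{thm:B}
Let $R$ be a symmetric $\TT$-Poisson CGL extension.

1) For $j\in\ex$ one has $M_j=\deg_\by(c_{s(j)}/y_{s(j)})=-e_{s(j)}+\deg_\by(c_{s(j)})$.

2) For $\tau\in\Xi_n$, the system \eqref{eq:GSV-tau} has exactly one solution over $\bk$. It is the integer matrix
\[
M_\tau=E^t\rho^tQ\rho E_{\ex}=K^tMK_{\ex\times\ex},\qquad\text{where } K=E^{-1}\rho E.
\]

3) There are integers $a_{L',L}$, indexed by pairs of level sets, such that for all $\tau\in\Xi_n$, $j\in[1,n]$ and $k\in\ex$,
\[
(M_\tau)_{j,k}=\begin{cases}
\epsilon(j), & k=s(j),\\
-\epsilon(k), & j=s(k),\\
\epsilon(j)\epsilon(k)\,a_{L(j),L(k)}, & L(j)\neq L(k),\ \ j^{(1)}<k^{(1)}<j^{(2)}<k^{(2)},\\
-\epsilon(j)\epsilon(k)\,a_{L(j),L(k)}, & L(j)\neq L(k),\ \ k^{(1)}<j^{(1)}<k^{(2)}<j^{(2)},\\
0, & \text{otherwise}.
\end{cases}
\]
For $L'\neq L$, the integer $a_{L',L}$ is zero or a negative Cartan integer of $\pi_0$.
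\end{maintheorem}

The integers $a_{L',L}$ occurring in 3) are given by \eqref{eq:theta}, which is also their definition in \cite[\S4.4]{LLM}.

\subsection{Notation and conventions}\label{ss:notation}

Intervals $[i,k]$ consist of integers. Vectors are columns, $e_1,\ldots,e_n$ is the standard basis, and $e_{+\infty}=0$. A permutation $\sigma$ is identified with the matrix sending $e_i$ to $e_{\sigma(i)}$. For a matrix $X$, we write $X_j$ for its $j$th column, $X_\ex$ for the submatrix of columns indexed by $\ex$, and $X_{\ex\times\ex}$ for the submatrix of rows and columns indexed by $\ex$.

A sequence $\bv=(v_1,\ldots,v_n)$ is \emph{log-canonical with Poisson matrix} $(q_{i,l})$ if $\{v_i,v_l\}=q_{i,l}v_iv_l$. If the $v_i$ are weight vectors, $\chi_\bv$ is the row of their weights. For $f\in\ZZ^n$ put $\bv^f=\prod_iv_i^{f_i}$.

We order $\ZZ^n$ by declaring $f\prec f'$ when the last non-zero entry of $f'-f$ is positive. For a non-zero Laurent polynomial $\phi$ in algebraically independent variables $\bv$, the largest exponent that occurs is $\deg_\bv\phi$, and the corresponding term is the \emph{leading term}.

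\section{Preliminaries on cluster algebras}\label{s:cluster}

This section is needed only for parts 2) and 3) of Theorem \ref{thm:A}.

\subsection{Seeds and upper cluster algebras}

A \emph{seed} in $\mathrm{Frac}(R)$ is a pair $(\bv,B)$, where $\bv=(v_1,\ldots,v_n)$ freely generates this field over $\bk$, and $B=(b_{i,k})$ is an integer $n\times\ex$ matrix that is \emph{skew-symmetrizable}: there are positive integers $d_i$ with $d_ib_{i,k}=-d_kb_{k,i}$ for $i,k\in\ex$.

Write $[\,\cdot\,]_+$ for the entrywise positive part, and fix $j\in\ex$. Let $P$ be the $n\times n$ identity matrix with its $j$th column replaced by $[-B_j]_+-e_j$. Let $P'$ be the $\ex\times\ex$ identity matrix with its $j$th row changed to have $-1$ in position $j$ and $[b_{j,k}]_+$ in position $k\neq j$. Both matrices are involutions. The \emph{mutation} of $(\bv,B)$ in direction $j$ is the seed $(\bv[j],PBP')$, where $\bv[j]$ is obtained by replacing $v_j$ with
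\begin{equation}\label{eq:mut}
v_j'=\bv^{P_j}(1+\bv^{B_j}).
\end{equation}
Put $\calL(\bv)=\bk[\bv][v_j^{-1}:j\in\ex]$. The \emph{upper cluster algebra} $\oU(\bv,B)$ is the intersection of the rings $\calL(\bv')$ over all seeds $(\bv',B')$ reached from $(\bv,B)$ by sequences of mutations. The following is the version of \cite[Corollary 1.9]{BFZ} in which frozen variables are not inverted.

\begin{theorem}[{\cite[Theorem 3.11]{GSV2}}]\label{thm:bound}
If $(\bv,B)$ is a seed and $B$ has rank $|\ex|$, then
\[
\oU(\bv,B)=\calL(\bv)\cap\bigcap_{j\in\ex}\calL(\bv[j]).
\]
\end{theorem}

\subsection{Compatibility with the bracket and the torus action}

A seed is \emph{$\TT$-Poisson} if, in every seed $(\bv',B')$ reached from it by mutations, $\bv'$ is a log-canonical sequence of weight vectors. The next criterion is standard \cite{BZ, GSV1}.

\begin{lemma}\label{le:compatible}
Let $\bv$ be a log-canonical sequence of weight vectors, with Poisson matrix $\bq_\bv$, that freely generates $\mathrm{Frac}(R)$. Let $B$ be an integer $n\times\ex$ matrix with $\chi_\bv B=0$ and $\bq_\bv B=D=(d_je_j)_{j\in\ex}$, where the $d_j\in\bk^\times$ have positive rational ratios. Then $(\bv,B)$ is a $\TT$-Poisson seed.
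\end{lemma}

\begin{proof}
Since $B^tD=B^t\bq_\bv B$ is skew-symmetric, we have $d_ib_{i,k}=-d_kb_{k,i}$. Hence $B$ is skew-symmetrizable, and $P^tD=DP'$ for each direction $j$. In \eqref{eq:mut}, the factor $1+\bv^{B_j}$ is $\TT$-invariant and Poisson commutes with $v_l$ for $l\neq j$. So $\bv[j]$ has weights $\chi_\bv P$ and is log-canonical with Poisson matrix $P^t\bq_\bv P$. Multiplying these by $PBP'$ gives $0$ and $P^tDP'=D$ respectively. The hypotheses therefore persist under mutation.
\end{proof}

\section{Proof of Theorem \ref{thm:A} on arbitrary Poisson CGL extensions}

\subsection{The coordinates $\bz$ and the matrix $\bnu$}

Put $z_{s(j)}=y_{s(j)}/y_j$ for $j\in\ex$, and $z_k=y_k$ for $k\notin s(\ex)$. Then $\bz^f=\by^{E^tf}$ and $y_l=\bz^{F^te_l}$. By Theorem \ref{thm:GY}, the sequence $\bz$ has weights $\chi$ and Poisson matrix $\Omega$. Let $\calT_k=\bk[z_1^{\pm1},\ldots,z_k^{\pm1}]$. Solving \eqref{eq:rec} for $x_k$ gives, by induction,
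\begin{equation}\label{eq:Laurent}
R_k\subset\bk[y_1,\ldots,y_k][y_j^{-1}:s(j)\le k],\qquad x_k\in z_k+\calT_{k-1}.
\end{equation}
In particular, both $\by$ and $\bz$ freely generate $\mathrm{Frac}(R)$, and the leading term of $\bx^f$ in $\bz$ is $\bz^f$ for $f\in\ZZ_{\ge0}^n$. Moreover $E^t$ is upper unitriangular, so it preserves $\prec$. Thus
\begin{equation}\label{eq:deg}
\deg_\bx=\deg_\bz\ \text{ on } R\setminus\{0\},\qquad \deg_\by=E^t\deg_\bz\ \text{ on }\calT_n\setminus\{0\}.
\end{equation}
Note also that the $y_k$ are pairwise non-associate primes of $R$, since $y_k$ is prime in $R_k$ and does not lie in $R_{k-1}$.

\begin{lemma}\label{le:nu}
If $f\in\ker\chi$, then $\Omega f=-\bnu f$. In particular $\ker\chi\cap\ker\Omega=0$, and
\begin{equation}\label{eq:bracket}
\{\bz^f,\bz^d\}=\big((\bnu f)^td\big)\,\bz^{f+d},\qquad f\in\ZZ^n\cap\ker\chi,\quad d\in\ZZ^n.
\end{equation}
\end{lemma}

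\begin{proof}
The $(i,k)$-entry of $\Omega+\bnu$ is $\chi_k(h_i)$ for all $i$ and $k$. So the $i$th entry of $(\Omega+\bnu)f$ is $(\chi f)(h_i)=0$. The coefficient in \eqref{eq:bracket} is $f^t\Omega d=-(\Omega f)^td$.
\end{proof}

\subsection{Solution of the GSV equations}\label{ss:GSV}

Fix $j\in\ex$, and write
\[
k=s(j),\qquad u=\frac{c_k}{y_k}=\frac{x_k}{z_k}-1=\sum_f\xi_f\bz^f\qquad(\xi_f\in\bk).
\]

\begin{lemma}\label{le:key}
One has
\begin{equation}\label{eq:key}
\delta_k(\phi)=z_k\{u,\phi\},\qquad \phi\in R_{k-1}.
\end{equation}
If $\xi_f\neq0$, then $\chi f=0$, and $g=\bnu f$ satisfies
\begin{equation}\label{eq:g}
(Fg)_j=\lambda_k,\qquad g_k=-\lambda_k,\qquad g_l=0\quad(l>k).
\end{equation}
\end{lemma}

\begin{proof}
The identity $\{z_k,\phi\}=\partial_{h_k}(\phi)z_k$ holds for $\phi=z_1,\ldots,z_{k-1}$, hence for all $\phi\in\calT_{k-1}$. As $x_k=z_k(1+u)$, we get $\{x_k,\phi\}=\partial_{h_k}(\phi)x_k+z_k\{u,\phi\}$. Comparing with \eqref{eq:Ore} gives \eqref{eq:key}.

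The element $u$ is $\TT$-invariant and lies in $z_k^{-1}\calT_{k-1}$. So $\chi f=0$, $f_k=-1$ and $f_l=0$ for $l>k$. Since $\bnu$ is upper triangular, the last two equalities in \eqref{eq:g} follow. By \eqref{eq:key} and \eqref{eq:bracket},
\begin{equation}\label{eq:delta-y}
y_j\,\delta_k(y_l)=y_ky_l\sum_f\xi_f\,(F\bnu f)_l\,\bz^f,\qquad l<k.
\end{equation}
For $l=j$ the left side is $\lambda_ky_ky_ju$, which gives $(Fg)_j=\lambda_k$.
\end{proof}

\begin{proof}[Proof of 1) and 2) of Theorem \ref{thm:A}]
By \eqref{eq:Laurent}, the $\by$-expansion of an element of $R_{k-1}$ has no negative power of $y_j$. Suppose that every term of $c_k$ had a positive power of $y_j$. Clearing denominators, we would find that the prime $y_j$ divides $c_k$ in $R$, and hence divides $y_k$, which is false. So $u$ has a non-zero term $\xi_f\bz^f=\xi_f\by^{E^tf}$ that is free of $y_j$.

Take any such term, and let $g=\bnu f$. Every term on the left of \eqref{eq:delta-y} has a positive power of $y_j$, so $(Fg)_l=0$ for $l<k$, $l\neq j$. Thus $Fg$ and $\lambda_ke_j$ agree in their first $k-1$ entries. Since $E$ is lower triangular, so do $g$ and $\lambda_kEe_j=\lambda_k(e_j-e_k)$. The remaining entries agree by \eqref{eq:g}. Hence $f$ is the vector $\theta^j:=\bnu^{-1}E\Lambda_j$, and we have shown that
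\begin{equation}\label{eq:theta-basic}
\theta^j\in\ZZ^n,\qquad \chi\theta^j=0,\qquad \bnu\theta^j=\lambda_{s(j)}(e_j-e_{s(j)}).
\end{equation}
The term free of $y_j$ is therefore unique, and its exponent in $\by$ is $E^t\theta^j=M_j$. By Lemma \ref{le:nu}, a vector $m\in\bk^n$ satisfies $\chi_\by m=0$ and $\bq m=-\Lambda_j$ if and only if $\chi F^tm=0$ and $\bnu F^tm=E\Lambda_j$. By \eqref{eq:theta-basic}, this holds exactly when $F^tm=\theta^j$, that is, when $m=M_j$. This proves 1).

For 2), choose signs $\varepsilon_j$ so that the $\varepsilon_j\lambda_{s(j)}$ have positive ratios, and apply Lemma \ref{le:compatible} to $(\by,M\varepsilon)$.
\end{proof}

\subsection{The upper cluster algebra}\label{ss:upper}

\begin{proof}[Proof of 3) of Theorem \ref{thm:A}]
Fix $j\in\ex$ and put $k=s(j)$. Since $\iota_k=1$, we can write $b_k=b^+/b^-$, where $b^\pm$ are coprime monomials in the $y_i$ with $i<k$, $i\neq j$. For either sign $\varepsilon_j$, mutation in direction $j$ replaces $y_j$ with
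\begin{equation}\label{eq:y-prime}
y_j'=\frac{b^-y_k+b^+}{y_j}=b^-(x_k-r),\qquad\text{where } r=\frac{c_k-b_k}{y_j}\in\calT_{k-1}.
\end{equation}
Let $S$ be the multiplicative set generated by the $y_i$ with $i\in\ex\setminus\{j\}$, and let $A=S^{-1}\bk[\by]$. By \eqref{eq:Laurent} we have $c_k\in A$, so $r\in A$ and $b^-\in S$.

We claim that $A[y_j']=S^{-1}R$. By \eqref{eq:y-prime}, the left side is contained in the right side and contains $x_k$. Every other $x_l$ is either $y_l$ or $(y_l+c_l)/y_i$ with $c_l\in R_{l-1}$ and $y_i\in S$, so the claim follows by induction on $l$. As $y_j=(b^-y_k+b^+)/y_j'$, we obtain
\[
\calL(\by[j])=A[y_j',1/y_j']=(S^{-1}R)[1/y_j'].
\]
The derivation $\partial/\partial x_k$ kills $y_j$, so it preserves the maximal ideal of the local ring $R_{(y_j)}\supset S^{-1}R$. It sends $y_j'$ to the unit $b^-$. Hence $y_j'$ is itself a unit of that ring, and
\[
R\subset\calL(\by[j])\subset R_{(y_j)}.
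\]
On the other hand, $\calL(\by)=R[y_j^{-1}:j\in\ex]$ by \eqref{eq:Laurent}. An element of this ring that lies in every $R_{(y_j)}$ lies in $R$, by unique factorization. Since $M\varepsilon$ has rank $|\ex|$ by \eqref{eq:GSV}, Theorem \ref{thm:bound} gives $\oU(\by,M\varepsilon)=R$.
\end{proof}

\section{Proof of Theorem \ref{thm:B} on the symmetric case}

From now on $R$ is symmetric.

\subsection{The matrix $Q$}

Here we use only \eqref{eq:theta-basic}, the elements $h_i^*$, and the skew-symmetry of $\Omega$.

\begin{proposition}\label{pr:Q}
The diagonal entries of $\oLam$ are constant on each level set, so that $\theta^j=Q(e_j-e_{s(j)})$ for $j\in\ex$. There are integers $a_{L',L}$, with $a_{L,L}=2$, such that
\begin{equation}\label{eq:theta}
\theta^j=-e_j-e_{s(j)}-\sum_{j<i<s(j)}a_{L(i),L(j)}\,e_i,\qquad j\in\ex.
\end{equation}
Consequently, for $i\in[1,n]$ and any elements $l,l'$ of a level set $L$,
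\begin{equation}\label{eq:Q}
e_i^t\,Q\,(e_l-e_{l'})=\tfrac12\,a_{L(i),L}\,\big(\sgn(l-i)-\sgn(l'-i)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\bnu$ is upper triangular, the last non-zero entry of $\theta^j$ is $\theta^j_{s(j)}=-1$. Let $\theta^j_i$ be its first non-zero entry. By \eqref{eq:sym} and Lemma \ref{le:nu},
\[
0=(\chi\theta^j)(h_i^*)=\chi_i(h_i^*)\,\theta^j_i+(\Omega\theta^j)_i=\chi_i(h_i^*)\,\theta^j_i-(\bnu\theta^j)_i.
\]
So $(\bnu\theta^j)_i\neq0$, which forces $i\ge j$. Thus $\theta^j$ is supported in $[j,s(j)]$.

For $i\in\ex$ and $f\in\ker\chi$, the equality $(\theta^i)^t\Omega f=-f^t\Omega\theta^i$ reads
\begin{equation}\label{eq:skew}
\lambda_{s(i)}\,(f_i-f_{s(i)})=-(\bnu f)^t\theta^i.
\end{equation}
We apply this to three vectors $f$. For $f=\theta^i$ the two sides are also negatives of each other, so $\theta^i_i=\theta^i_{s(i)}=-1$. For $f=\theta^{s(i)}$, when $s(i)\in\ex$, it becomes $\lambda_{s(i)}=\lambda_{s^2(i)}$. This proves the assertion about $\oLam$.

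Lastly, take $f=\sum_{j\in L\cap\ex}\theta^j$ for a level set $L$. Then $\bnu f$ is a multiple of $e_{\min L}-e_{\max L}$, so \eqref{eq:skew} gives $f_i=f_{s(i)}$ whenever $\min L<i<s(i)<\max L$. For a level set $L'\neq L$, the entries of $f$ are therefore constant on $L'\cap[\min L,\max L]$. Call this constant $-a_{L',L}$, and put $a_{L',L}=0$ if the intersection is empty. If $j\in L\cap\ex$ and $j<i<s(j)$, then $f_i=\theta^j_i$, because the other summands of $f$ vanish at $i$. This proves \eqref{eq:theta}.

With $a_{L,L}=2$, formula \eqref{eq:theta} is the case $l'=s(l)$ of \eqref{eq:Q}. The general case follows by telescoping.
\end{proof}

\subsection{The leading term of $c_{s(j)}$}\label{ss:leading}

In \S\ref{ss:GSV} we applied \eqref{eq:key} to the elements $y_l$. We now apply it to the generators $x_i$.

\begin{proposition}\label{pr:leading}
For $j\in\ex$ and $k=s(j)$, one has $\delta_k(x_j)\neq0$ and
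\[
\deg_\bz(c_k/y_k)=\theta^j=\deg_\bx\delta_k(x_j)-e_j-e_k.
\]
\end{proposition}

\begin{proof}
Let $\xi\bz^f$ be the leading term of $u=c_k/y_k$, and let $g=\bnu f$. The leading term of $x_i$ is $z_i$, so \eqref{eq:key} and \eqref{eq:bracket} give
\[
\delta_k(x_i)=\xi g_i\,\bz^{f+e_i+e_k}+\text{lower terms},\qquad i<k.
\]
Suppose that $i<k$ and $g_i\neq0$. Then \eqref{eq:deg} and \eqref{eq:sym} show that
\begin{equation}\label{eq:positive}
f+e_i+e_k=\deg_\bx\delta_k(x_i)\in\ZZ_{\ge0}\,e_{i+1}+\cdots+\ZZ_{\ge0}\,e_{k-1}.
\end{equation}
In particular, $i$ is the position of the first non-zero entry of $f$. So there is at most one such $i$.

By \eqref{eq:g}, the entries of $g$ indexed by $L(j)\cap[1,j]$ add up to $(Fg)_j=\lambda_k\neq0$. Hence there is exactly one such $i$, it lies in $L(j)\cap[1,j]$, and $g=\lambda_k(e_i-e_k)$. Since $\oLam$ equals $\lambda_k$ on $L(j)$, this means that $f=Q(e_i-e_k)$. If $i<j$, then \eqref{eq:Q} gives $f_j=-2$, contradicting \eqref{eq:positive}. So $i=j$ and $f=\theta^j$, and \eqref{eq:positive} gives the second equality.
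\end{proof}

Multiplying by $E^t$ and using \eqref{eq:deg}, we obtain 1) of Theorem \ref{thm:B}. Proposition \ref{pr:leading} also identifies the integers $a_{L',L}$.

\begin{lemma}\label{le:Cartan}
If $L'\neq L$ and $a_{L',L}\neq0$, then $a_{L',L}$ is a negative Cartan integer of $\pi_0$.
\end{lemma}

\begin{proof}
By construction, $a_{L',L}=-\theta^j_i$ for some $j\in L\cap\ex$ and some $i$ with $j<i<k:=s(j)$. By Proposition \ref{pr:leading}, the vector $\theta^j+e_j+e_k$ is non-negative. So $a_{L',L}<0$, and the bivector field $V=\bx^{\theta^j}\eta_j\wedge\eta_k$ is polynomial. It is $\TT$-invariant because $\chi\theta^j=0$. It is closed because, by Lemma \ref{le:nu} and \eqref{eq:theta-basic},
\[
[\pi_0,V]=\pm\lambda_k\,\bx^{\theta^j}(\eta_j-\eta_k)\wedge\eta_j\wedge\eta_k=0.
\]
It is not exact, since $[\pi_0,\cdot\,]$ preserves weights and the weight of a polynomial vector field has at most one negative entry. Thus $\theta^j$ is a weight of the $\TT$-invariant second cohomology.
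\end{proof}

\subsection{Re-orderings and the product formulas for $M_\tau$}\label{ss:reorder}

Fix $\tau\in\Xi_n$. By \eqref{eq:sym}, the row $\chi$ and the matrix $\Omega$ of $R_\tau$ are $\chi\tau$ and $\tau^t\Omega\tau$. In other words, they are only relabelled.

\begin{lemma}\label{le:levels}
The level sets of $R_\tau$ are the sets $\tau^{-1}(L)$, where $L$ is a level set of $R$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:GY}, the homogeneous Poisson prime elements of $R$ are, up to scalars, the elements $y=\bz^f$ with $f$ the indicator vector of a level set. Such a $y$ has weight $\chi f$. The derivation $\{\,\cdot\,,y\}/y$ preserves $R$ and multiplies each $z_i$ by $(\Omega f)_i$, so \eqref{eq:Laurent} gives
\[
\{x_i,y\}/y-(\Omega f)_i\,x_i\in R\cap\calT_{i-1}=R_{i-1}.
\]
Thus $(\Omega f)_i$ is the coefficient of the monomial $x_i$ in the polynomial $\{x_i,y\}/y$.

Neither this coefficient nor the weight of $y$ depends on the order of the generators. So if $f'$ is the indicator vector attached to the same $y$ by $R_\tau$, then $\chi\tau f'=\chi f$ and $\Omega\tau f'=\Omega f$. By Lemma \ref{le:nu}, $\tau f'=f$.
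\end{proof}

\begin{proof}[Proof of 2) of Theorem \ref{thm:B}]
Let $\bz'$ be the sequence $\bz$ for $R_\tau$, and relabel it by $w_{\tau(i)}=z'_i$. Then $\bw$ has weights $\chi$ and Poisson matrix $\Omega$. By Lemma \ref{le:levels} and the definition of $\rho$,
\[
y_{\tau,k}=\prod_{i\in L(k)\cap[1,k]}w_{\rho(i)}=\bw^{\rho F^te_k}.
\]
Hence $\chi_{\by_\tau}=\chi\rho F^t$ and $\bq_\tau=F\rho^t\Omega\rho F^t$. In the unknown $Y=\rho F^tM_\tau$, the system \eqref{eq:GSV-tau} becomes, by Lemma \ref{le:nu},
\[
\chi Y=0,\qquad \bnu Y=\rho E\Lambda.
\]
Since $\rho$ preserves level sets, Proposition \ref{pr:Q} gives $\rho E\Lambda=\oLam\rho E_\ex$. So the second equation has the single solution $Y=Q\rho E_\ex$.

The columns of $E_\ex$ span the space of vectors whose entries add up to zero on each level set. This space is stable under $\rho$, so $\rho E_\ex=E_\ex K_{\ex\times\ex}$. The columns of $QE_\ex$ are the $\theta^j$, so $QE_\ex=F^tM$ and $Y=F^tMK_{\ex\times\ex}$. The equation $\chi Y=0$ now follows from \eqref{eq:GSV}. Therefore \eqref{eq:GSV-tau} has the single solution
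\[
M_\tau=E^t\rho^tY=E^t\rho^tQ\rho E_\ex=K^tMK_{\ex\times\ex},
\]
which is integral because $K$ and $M$ are.
\end{proof}

\subsection{The entries of $M_\tau$}\label{ss:entries}

For $j,k\in[1,n]$, put
\[
I(j,k)=\langle j,k\rangle-\langle j,s(k)\rangle-\langle s(j),k\rangle+\langle s(j),s(k)\rangle.
\]
This is skew-symmetric in $j$ and $k$.

\begin{proof}[Proof of 3) of Theorem \ref{thm:B}]
By 2), we have $(M_\tau)_{j,k}=(e_{\rho(j)}-e_{\rho s(j)})^tQ(e_{\rho(k)}-e_{\rho s(k)})$. So \eqref{eq:Q} gives
\begin{equation}\label{eq:signs}
(M_\tau)_{j,k}=\tfrac12\,a_{L(j),L(k)}\,I(j,k),\qquad j\in[1,n],\ k\in\ex.
\end{equation}
This includes the case $s(j)=+\infty$, in which the last two terms of $I(j,k)$ cancel. It remains to evaluate $I$.

Suppose that $L(j)\neq L(k)$. Then $j^{(1)},j^{(2)},k^{(1)},k^{(2)}$ are distinct. If $\mathbf 1$ denotes the indicator function of the interval $[k^{(1)},k^{(2)}]$, the definition of $I$ gives
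\[
\tfrac12\,I(j,k)=\epsilon(j)\,\epsilon(k)\,\big(\mathbf 1(j^{(2)})-\mathbf 1(j^{(1)})\big).
\]
This is the asserted description for distinct level sets.

Now let $L=\{l_1<\cdots<l_m\}$ be a single level set. The sequence $\rho(l_1),\ldots,\rho(l_m)$ is a subsequence of $\tau(1),\ldots,\tau(n)$, so each of its terms is larger than all earlier ones or smaller than all earlier ones. In other words, for $i<l$ in $L\cup\{+\infty\}$, the sign $\langle i,l\rangle$ depends only on $l$. For $j<k$ in $L$ we have $j<s(j)\le k<s(k)$, and so
\[
I(j,k)=\langle j,k\rangle-\langle s(j),k\rangle=\begin{cases}\epsilon(j),& k=s(j),\\ 0,& k>s(j).\end{cases}
\]
The values for $j\ge k$ follow by skew-symmetry. As $a_{L,L}=2$, this is the asserted description within a level set. Together with Lemma \ref{le:Cartan}, it completes the proof of Theorem \ref{thm:B}.
\end{proof}

\end{document}
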